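\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\,}
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Gr}{G^{\mathrm{res}}}

\begin{document}

\begin{center}
\textbf{\LARGE Undecidability of Linearization and of the Infinite Order Renormalization Group Equation for Polynomial ODEs}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\textbf{Abstract}

The renormalization group (RG) method and the theory of normal forms simplify a differential equation one order at a time. In this article it is proved that no finite computation can tell, in general, what they produce at all orders. There is no algorithm which decides whether a polynomial vector field with rational coefficients is formally linearizable at an equilibrium, or $C^\infty$ linearizable at a hyperbolic equilibrium, even for degree five and a fixed dimension. For weakly coupled harmonic oscillators, it is undecidable whether the infinite order RG equation reduces to the first order one, whether a given mode is free of secular terms, whether a given quadratic form extends to a formal first integral, and whether a given quasi-periodic solution persists. In each case, every recursively enumerable set of natural numbers is the set of exceptional parameters of a one-parameter family. It is also shown that, for a fixed linear part, the Bautin index can exceed every computable function of the degree.

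\section{Introduction}

Perturbation methods for ordinary differential equations (ODEs) are recursive. They return the terms of a formal series one after another, and any given number of terms can be obtained by machine. The questions asked about an equation, however, often concern all terms at once. One wants to know whether a secular term ever appears, whether the nonlinearity can be removed entirely, or whether an approximate solution corresponds to a true one.

We study these questions for systems
\begin{equation}
\dot{x}=Fx+g(x),\qquad x\in\mathbf{R}^n,
\label{sys}
\end{equation}
where $F$ is a matrix and $g$ is a polynomial without constant and linear terms, both with rational coefficients. Replacing $x$ by $\varepsilon x$ makes $g$ a small perturbation. If $F$ describes harmonic oscillators, resonances produce secular terms in the expansion of a solution in $\varepsilon$. The \textit{renormalization group (RG) method} of Chen, Goldenfeld and Oono [7] collects them into an equation for the amplitudes, the \textit{RG equation}. Chiba [8] treated this equation to all orders, proved error estimates and existence theorems for invariant manifolds, and showed that the method contains averaging, multiple time scales and normal forms; see also [9,12].

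The existence theorems of [8] start from the first nonzero term of the RG equation, and Remark 2.11 there shows that a truncation can give a wrong answer. It is therefore important to know how many terms must be computed. The number can be large. For example,
\begin{equation}
\varphi(t)=\sum_{k\in\mathbf{Z}^2\setminus\{0\}}\varepsilon^{k_1^2+k_2^2}\,e^{i(k_1^2-61k_2^2)t}
\label{pell}
\end{equation}
is a component of a periodic solution of an explicit cubic system in eleven complex variables (Sec.3.3). If it drives the oscillator $\dot{w}=-iw+\varphi$, the first secular term appears at the order $\varepsilon^{897637549}$.

Still, one may hope that a sufficient order can be read off from the equation. Bautin [4] proved that three focus quantities decide the center problem for planar quadratic systems. For any fixed linear part and degree, Hilbert's basis theorem gives a finite bound of this kind, but no way to find it [22]. Algorithms for the simplest normal forms also proceed order by order [9,19]. Work on the infinite order has mainly concerned convergence [8,15,20,25] and algebraic structure [16].

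Several negative results are known. Arnold [2] and Il'yashenko [13] showed that stability and topological classification of equilibria are not solvable by algebraic or analytic conditions on jets, and Arnold [3] raised the question of algorithmic solvability for stability. Richardson [21], Adler [1], and Denef and Lipshitz [11] derived undecidability results in analysis from Diophantine problems. The closest one to ours is in [11]: the existence of a power series solution of a linear partial differential equation is undecidable. It uses operators whose eigenvalue on a monomial is an arbitrary polynomial in the exponents. This device is not available for normal forms, where the divisors are \textit{linear} in the exponents and the set of resonances is easy to decide. To our knowledge, no undecidability result has been known for linearization or for normal forms of vector fields.

The first purpose of this article is to prove that Poincar\'e's linearization problem is undecidable, both for formal transformations and for smooth ones at a hyperbolic equilibrium (Thm.2.4, Cor.2.7). The same holds for Hamiltonian systems (Cor.2.8). The second purpose is to show that no computable number of terms determines the RG equation. We cannot decide whether it terminates at the first order, whether a mode has secular terms, or whether a quasi-periodic solution persists (Thm.2.5). The bound given by Hilbert's basis theorem is not majorized by any computable function (Thm.2.6).

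The nonlinear arithmetic comes from Jacobi's theta function, whose exponents are squares. It is classical that this function satisfies algebraic ODEs [14]; see [17] for its role among series with gaps, and [5] for polynomial systems derived from the heat equation. We show that the gaps persist on the whole phase space of such a system, and we turn an arbitrary Diophantine equation into one resonance (Sec.3). The system may have resonant terms of its own. They are removed by appending chains of integrators (Sec.4). A single driven oscillator then carries the only obstruction (Sec.5).

The dimensions obtained are very large, and the matrix $F$ in Thm.2.4 has Jordan blocks. Nothing is claimed here about the planar center problem or about stability.

Throughout, $\mathbf{N}=\{0,1,2,\dots\}$, and $O(j)$ denotes a series with no terms of degree less than $j$.

\section{RG equation and decision problems}

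This section fixes the definitions and states the main theorems. Their proofs are completed in Sec.5.

\subsection{Setting, definitions and basic lemmas}

We refer to the following assumptions on the matrix in Eq.\eqref{sys}.

\head{(A)} All eigenvalues of $F$ are purely imaginary and nonzero.
\head{(B)} All eigenvalues of $F$ are real and nonzero.
\head{(C)} $F$ is diagonalizable over $\mathbf{C}$.
\medskip

A change of coordinates is \textit{near-identity} if it has the form $x+O(2)$. Suppose (A) and (C), and let $g_j$ be the part of $g$ of degree $j+1$. The RG equation of $\dot{x}=Fx+\varepsilon g_1(x)+\varepsilon^2g_2(x)+\cdots$ is
\begin{equation}
\dot{y}=\varepsilon R_1(y)+\varepsilon^2R_2(y)+\cdots,\qquad
R_1(y)=\lim_{t\to\infty}\frac1t\int_0^te^{-Fs}g_1(e^{Fs}y)\,ds .
\label{rg}
\end{equation}
The higher terms depend on integral constants, and they are the terms of a Poincar\'e--Dulac normal form [8, Secs.2.4 and 4.3]. We take this as the definition.

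\head{Definition 2.1.} Eq.\eqref{rg} is an \textit{infinite order RG equation} for Eq.\eqref{sys} if each $R_j$ is homogeneous of degree $j+1$, $R_j(e^{Ft}y)=e^{Ft}R_j(y)$, and a formal near-identity change brings Eq.\eqref{sys} into $\dot{z}=Fz+\sum_jR_j(z)$.
\medskip

Let $X$ be any formal vector field vanishing at the origin. It acts as a derivation on $\mathbf{C}[[x]]$ and preserves the powers of the maximal ideal $\mathfrak{m}$. On each finite dimensional space $\mathbf{C}[[x]]/\mathfrak{m}^j$, take the spectral projection of $X$ onto the generalized eigenspace for $\lambda$. These projections are compatible and define an operator $\pi_\lambda$ on $\mathbf{C}[[x]]$. We say that $h$ has \textit{frequency} $\lambda$ if $\pi_\lambda h=h$. A formal map $\Theta$ with $\Theta(0)=0$ \textit{carries} a vector field $X'$ to $X$ if $X'(h\circ\Theta)=(Xh)\circ\Theta$ for all $h$.

\head{Lemma 2.2.} (i) We have $h=\sum_\lambda\pi_\lambda h$ in the $\mathfrak{m}$-adic topology, and frequencies add under multiplication. The operator $X-\lambda$ is invertible on $\ker\pi_\lambda$, and its inverse preserves the order of vanishing.

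\noindent(ii) If $\Theta$ carries $X'$ to $X$, then $(\pi_\lambda h)\circ\Theta=\pi_\lambda(h\circ\Theta)$.

\noindent(iii) Let the coordinates $x_j$ be generalized eigenvectors of the linear part of $X$, with eigenvalues $\lambda_j$. Then $\hat{x}_j=\pi_{\lambda_j}x_j$ is a near-identity change. A series has frequency $\lambda$ if and only if it is a series in the monomials $\prod\hat{x}_j^{m_j}$ with $\sum m_j\lambda_j=\lambda$.

For finitely many commuting vector fields, the same decomposition and (ii), (iii) hold with joint frequencies.

\head{Proof.} Parts (i) and (ii) are linear algebra modulo $\mathfrak{m}^j$, together with the Leibniz rule. In (iii), $\hat{x}_j=x_j$ modulo $\mathfrak{m}^2$. Hence the monomials in $\hat{x}$ form a topological basis, and their frequencies are given by (i). \done

\noindent\textbf{Definition 2.3.}\, Let $X$ be the vector field of Eq.\eqref{sys}, and $\ell$ a \textit{mode}, that is, a complex linear form with $\ell(Fx)=\mu\ell(x)$ for some $\mu$. Its \textit{secular part} is
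\[
s_\ell=(X-\mu)\pi_\mu\ell .
\]

Under (A) and (C), the coordinates $\hat{x}$ of Lemma 2.2 (iii) put $X$ into normal form, and $s_\ell=\ell(\sum_jR_j(\hat{x}))$. Thus $s_\ell=0$ means that the amplitude of the mode is constant in this RG equation.

The characteristic polynomial of $X$ modulo $\mathfrak{m}^j$ depends only on $F$. So for fixed $F$ and $\ell$, the coefficients of $s_\ell$ are polynomials in those of $g$. By Hilbert's basis theorem there is a least integer $B(F,\ell,m)$ with the following property: if $\deg g\le m$ and $s_\ell$ has no terms of degree at most $B(F,\ell,m)$, then $s_\ell=0$. We call it the \textit{Bautin index} of the mode.

\subsection{Main theorems}

A set $S\subset\mathbf{N}$ is \textit{recursively enumerable} if some algorithm lists its elements. There are such sets for which no algorithm decides membership. We consider families
\begin{equation}
\dot{x}=F_ax+g(x),\qquad F_a=F_0+aF_1,\qquad a\in\mathbf{N},
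\label{fam}
\end{equation}
on $\mathbf{R}^n$, where $F_0$, $F_1$ and $g=O(2)$ have rational coefficients and do not depend on $a$.

\head{Theorem 2.4 (Linearization).} For every recursively enumerable set $S$ there is a family \eqref{fam} with $\deg g\le5$ such that, for every $a\in\mathbf{N}$, the matrix $F_a$ satisfies (B) and the following are equivalent:

\noindent(i) $a\notin S$;

\noindent(ii) the system is formally linearizable at the origin;

\noindent(iii) the system is $C^\infty$ linearizable near the origin.

There is also such a family which satisfies (A) in place of (B), and for which (i) and (ii) are equivalent.

\head{Theorem 2.5 (Infinite order RG equation).} For every recursively enumerable set $S$ there are a family \eqref{fam} with $\deg g\le35$, a linear form $\ell$ with algebraic coefficients, a rational quadratic form $I_2$ and a rational point $y_0$ with the following property. For every $a\in\mathbf{N}$, the matrix $F_a$ satisfies (A) and (C), $\ell$ is a mode, and the following are equivalent:

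\noindent(i) $a\notin S$;

\noindent(ii) the first order RG equation $\dot{y}=\varepsilon R_1(y)$ is an infinite order RG equation;

\noindent(iii) $s_\ell=0$;

\noindent(iv) the system has a formal first integral $I_2+O(3)$;

\noindent(v) for all small $\varepsilon>0$ there is a quasi-periodic solution $x_\varepsilon$ with $x_\varepsilon(t)=\varepsilon e^{F_at}y_0+O(\varepsilon^2)$ uniformly in $t\in\mathbf{R}$;

\noindent(vi) for some sequence $\varepsilon\to+0$ there are solutions $x_\varepsilon$ with $\sup_{t\ge0}|x_\varepsilon(t)-\varepsilon e^{F_at}y_0|=o(\varepsilon)$.

\head{Theorem 2.6 (Bautin index).} There are a rational matrix $F$ satisfying (A) and (C), and a mode $\ell$, such that $m\mapsto B(F,\ell,m)$ is not bounded above by any computable function.

\head{Corollary 2.7 (Undecidability).} There is a dimension $n$ in which no algorithm decides formal linearizability of systems \eqref{sys} of degree at most five. There is also one in which no algorithm decides $C^\infty$ linearizability of such systems at a hyperbolic equilibrium. Likewise, each of the properties (ii) to (vi) of Thm.2.5 is undecidable in a fixed dimension and degree. The degree of the first term of a nonzero $s_\ell$ has no computable bound in terms of the coefficients.

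\head{Proof.} Take a set $S$ with undecidable membership in Thms.2.4 and 2.5. Any finite part of $s_\ell$ can be computed exactly, so a computable bound would decide (iii) of Thm.2.5. \done

\noindent\textbf{Corollary 2.8 (Hamiltonian systems).}\, Let $H_a(x,p)=\langle p,F_ax+g(x)\rangle$. For the families of Thm.2.4, a formal near-identity symplectic change brings $H_a$ to its quadratic part if and only if $a\notin S$. For the family of Thm.2.5, such a change brings $H_a$ to its Taylor polynomial of degree three, which is a Birkhoff normal form, if and only if $a\notin S$.

\section{Theta function system}

In this section we construct a cubic system in which the frequencies of one coordinate are the values of a prescribed quadratic polynomial at integer points.

\subsection{Two commuting vector fields}

On $\mathbf{C}^6$ with coordinates $(f,Z,W,V,c,d)$, put
\[
U=-6W^2+cW+d,\qquad e=V^2+4W^3-cW^2-2dW,
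\]
and define two vector fields by
\begin{equation}
\begin{array}{lll}
\DD f=Zf, &\qquad& \EE f=(W+Z^2)f,\\
\DD Z=W, && \EE Z=V+2ZW,\\
\DD W=V, && \EE W=U+2W^2+2ZV,\\
\DD V=U, && \EE V=(c-6W)V+2ZU,\\
\DD c=0, && \EE c=-4d,\\
\DD d=0, && \EE d=-6e.
\end{array}
\label{DE}
\end{equation}
Both vanish at the point $f=c=1$, $Z=W=V=d=0$, which we take as the origin.

\head{Lemma 3.1.} The vector fields $\DD$ and $\EE$ commute, and $\EE f=\DD^2f$.

\head{Proof.} The table gives $\EE f=\DD^2f$, $\EE Z=\DD(W+Z^2)$, $\EE W=\DD\EE Z$ and $\EE V=\DD\EE W$. Hence the commutator annihilates $f$, $Z$ and $W$. It annihilates $c$ and $d$, because $\DD e=2V(U+6W^2-cW-d)=0$. Finally,
\begin{align*}
\DD\EE V&=-6V^2+(c-4W)U+2(c-12W)ZV,\\
\EE\DD V&=(c-12W)(U+2W^2+2ZV)+W\EE c+\EE d ,
\end{align*}
so that
\begin{equation}
\DD\EE V-\EE\DD V=-(\EE c+4d)W-(\EE d+6e)=0 .
\label{comm}
\end{equation}
\done

The theta function provides a solution. Put
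\[
\theta(u,v)=\sum_{k\in\mathbf{Z}}u^{k(k+1)/2}v^{k(k-1)/2},\qquad
D=u\partial_u-v\partial_v,\qquad E=u\partial_u+v\partial_v .
\]
The series converges for $|uv|<1$. Its $k$-th term has the eigenvalues $k$ and $k^2$ for $D$ and $E$, so $E\theta=D^2\theta$.

\head{Lemma 3.2.} There is a holomorphic germ $(u,v)\mapsto(f,Z,W,V,c,d)$ at the origin which carries $D$ to $\DD$ and $E$ to $\EE$, with $f=\theta$. It satisfies $W=u+v+O(2)$, $Z=u-v+O(2)$, $V=u-v+O(2)$, $c=1+O(2)$ and $d=O(2)$.

\head{Proof.} Set $Z=D\log\theta$, $W=DZ$ and $V=DW$. With $u=qe^\zeta$ and $v=qe^{-\zeta}$ we have $\theta=\sum q^{k^2}e^{k\zeta}$ and $D=\partial_\zeta$. For fixed $0<|q|<1$, the second logarithmic derivative of this theta function is a constant minus a translate of a Weierstrass function $\wp$, and $\wp''=6\wp^2+\mathrm{const}$ [24, Chs.XX, XXI]. Therefore
\[
DV+6W^2=cW+d ,
\]
where $c$ and $d$ depend only on $uv\ne0$.

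We have $cV=D(DV+6W^2)$, and $V(u,0)\ne0$ for small $u\ne0$. So $c$, and then $d$, extend holomorphically to $uv=0$. On $v=0$ we have $\theta=1+u$, $W=u/(1+u)^2$ and $DV+6W^2=W$. Thus $c(0)=1$ and $d(0)=0$. This proves the left column of Eq.\eqref{DE} and the stated expansions.

The first four entries of the right column follow from $E\theta=D^2\theta$ by applying $D$. Since $D$ and $E$ commute, the calculation leading to Eq.\eqref{comm} gives $(Ec+4d)W+(Ed+6e)=0$. Both brackets are annihilated by $D$, whereas $W$ is not. Hence both vanish. \done

Now take $r$ blocks $(Z_j,W_j,V_j,c_j,d_j)$ and a single variable $f=1+\varphi$. Let $\DD_j$ and $\EE_j$ act on $f$ and on the $j$-th block by Eq.\eqref{DE}, and annihilate the other blocks. These $2r$ cubic vector fields on $\mathbf{C}^{5r+1}$ commute, and $\EE_jf=\DD_j^2f$. Use Lemma 3.2 in each block, with $f=\prod_j\theta(u_j,v_j)$. This gives a holomorphic germ $\Theta(u,v)$ which carries $D_j$ to $\DD_j$ and $E_j$ to $\EE_j$.

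We use the linear coordinates
\begin{gather*}
P_j=\tfrac12(W_j+d_j+V_j),\qquad Q_j=\tfrac12(W_j+d_j-V_j),\\
z_j=Z_j-V_j,\qquad \tilde{c}_j=c_j-1,\qquad d_j,\qquad \psi=\varphi-\textstyle\sum_jW_j .
\end{gather*}
The linear parts of $\DD_j$ and $\EE_j$ act on them as follows, all other images being zero:
\begin{equation}
\begin{array}{lllll}
\DD_j:& P_j\mapsto P_j,& Q_j\mapsto-Q_j,& z_j\mapsto-d_j,& \psi\mapsto z_j,\\
\EE_j:& P_j\mapsto P_j,& Q_j\mapsto Q_j,& \tilde{c}_j\mapsto-4d_j,& \psi\mapsto-d_j .
\end{array}
\label{lin}
\end{equation}
Along $\Theta$ we have $P_j=u_j+O(2)$ and $Q_j=v_j+O(2)$, and the other coordinates are $O(2)$. For $k\in\mathbf{Z}^r$, write
\[
M_k(u,v)=\prod_ju_j^{k_j(k_j+1)/2}v_j^{k_j(k_j-1)/2}.
\]
This monomial has degree $|k|^2=\sum k_j^2$, and it determines $k$.

\head{Proposition 3.3.} As a formal series on $\mathbf{C}^{5r+1}$, we have $f=\sum_{k\in\mathbf{Z}^r}f_k$, where $f_k$ has the frequency $k_j$ for $\DD_j$ and $k_j^2$ for $\EE_j$. Moreover,
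\[
f_k=M_k(P,Q)+O(|k|^2+1).
\]

\head{Proof.} Decompose $f$ according to the joint frequencies $(k_j,m_j)_{j=1}^r$, which are integers by Eq.\eqref{lin}. Each component is annihilated by $\EE_j-\DD_j^2$. On the series with these frequencies, that operator is invertible unless $m_j=k_j^2$. This proves the first assertion.

By Lemma 2.2 (iii), $f_k$ is the product of $M_k(\hat{P},\hat{Q})$ and a series in the remaining coordinates. By Lemma 2.2 (ii), $f_k\circ\Theta=M_k(u,v)$. Hence that series has the constant term $1$. \done

\subsection{Diophantine equations as resonances}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich [18]. It states that for every recursively enumerable $S$ there is a polynomial $p$ with integer coefficients such that $a\in\mathbf{N}$ belongs to $S$ if and only if $p(a,t_1,\dots,t_m)=0$ has a solution in integers.

\head{Lemma 3.4.} Let $S$ be recursively enumerable. There are a field $K=\mathbf{Q}(\sqrt{p_1},\dots,\sqrt{p_s})$, with distinct primes $p_i$, and algebraic integers $\alpha_1,\beta_1,\dots,\alpha_r,\beta_r,\gamma\in K$ with the following properties, where
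\[
\Omega(k)=\sum_{j=1}^r(\alpha_jk_j+\beta_jk_j^2).
\]
(i) $a\in\mathbf{N}$ belongs to $S$ if and only if $\Omega(k)=a+\gamma$ for some $k\in\mathbf{Z}^r$.

\noindent(ii) $\gamma$ is irrational, and for each $j$ the numbers $1,\alpha_j,\beta_j$ are linearly independent over $\mathbf{Q}$.

\head{Proof.} Introduce an unknown for each intermediate sum and product in $p$, and express products by $2xy=(x+y)^2-x^2-y^2$. The equation $p=0$ becomes a system
\begin{equation}
k_1=a,\qquad \sum_j(A_{ij}k_j+B_{ij}k_j^2)=C_i\quad(i=1,\dots,s)
\label{dio}
\end{equation}
with integer coefficients. We include a new unknown with the equation $k_j=1$, so that some $C_i$ is nonzero. We then duplicate every unknown $k_j$ by an unknown $k_{j'}$, with the two equations $k_j-k_{j'}=0$ and $k_j^2-k_{j'}^2=0$. Put
\[
\alpha_j=\delta_{1j}+\sum_iA_{ij}\sqrt{p_i},\qquad
\beta_j=\sum_iB_{ij}\sqrt{p_i},\qquad
\gamma=\sum_iC_i\sqrt{p_i}.
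\]
The numbers $1,\sqrt{p_1},\dots,\sqrt{p_s}$ are linearly independent over $\mathbf{Q}$. Hence $\Omega(k)=a+\gamma$ is equivalent to Eq.\eqref{dio}, and $\gamma$ is irrational. By the duplication, one square root occurs in $\alpha_j$ but not in $\beta_j$, and another occurs in $\beta_j$ but not in $\alpha_j$. This proves (ii). \done

From now on, $S$ and these numbers are fixed, and
\begin{equation}
Y=\sum_{j=1}^r(\alpha_j\DD_j+\beta_j\EE_j).
\label{Y}
\end{equation}
The series $f_k$ has the frequency $\Omega(k)$ for $Y$. We shall also use Liouville's inequality: a nonzero algebraic integer of $K$ whose conjugates have modulus at most $T$ has modulus at least $T^{1-[K:\mathbf{Q}]}$.

\subsection{An example}

Take $r=2$ and the cubic vector field $i(\EE_1-61\EE_2)$ on $\mathbf{C}^{11}$. Substituting $u_1=v_1=\varepsilon e^{it}$ and $u_2=v_2=\varepsilon e^{-61it}$ into $\Theta$ gives a periodic solution whose component $\varphi$ is Eq.\eqref{pell}. The oscillator $\dot{w}=-iw+\varphi$ is in resonance with the terms for which $k_1^2-61k_2^2=-1$. The smallest positive solution of this Pell equation is $(29718,3805)$, and $29718^2+3805^2=897637549$. By Prop.3.3, no resonant term of lower degree occurs in $\varphi$ anywhere on the phase space.

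\section{Linearization of the theta function system}

The normal form of $Y$ may contain nonlinear resonant terms, which would hide the resonance we want to detect. In this section they are removed by enlarging the system.

\subsection{Addition of integrators}

Call the $3r$ coordinates $z_j,\tilde{c}_j,d_j$ \textit{neutral}. For each neutral coordinate $x$, add five variables with the equations
\[
\dot{\tau}_{x,1}=x,\qquad \dot{\tau}_{x,i}=\tau_{x,i-1}\quad(i=2,\dots,5).
\]
We obtain a cubic vector field $\widetilde{Y}$ on $\mathbf{C}^{20r+1}$.

Let $\mathcal{N}$ be the space of linear forms spanned by the neutral coordinates, $\psi$ and the $\tau_{x,i}$. The linear part of $\widetilde{Y}$ is $\Lambda+N$. Here $\Lambda$ has the eigenvalues $\beta_j+\alpha_j$ on $P_j$, $\beta_j-\alpha_j$ on $Q_j$, and $0$ on $\mathcal{N}$. The part $N$ annihilates $P_j$ and $Q_j$ and preserves $\mathcal{N}$. By Eq.\eqref{lin},
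\begin{equation}
N^7=0,\qquad N^2x=0,\qquad x=N^5\tau_{x,5}\qquad(x\text{ neutral}).
\label{N}
\end{equation}
Fix a Jordan basis of $\mathcal{N}$ over $K$. It consists of chains $\eta_0,\dots,\eta_{l-1}$ of lengths $l\le7$, with $N\eta_i=\eta_{i+1}$ and $\eta_l=0$.

\head{Proposition 4.1.} A formal near-identity change with coefficients in $K$ brings $\widetilde{Y}$ into $\Lambda+N$.

\head{Proof.} \textit{Step 1.} The $j$-th block is a closed subsystem with the eigenvalues $\beta_j\pm\alpha_j,0,0,0$. The first two are linearly independent over $\mathbf{Q}$. Apply Lemma 2.2 (iii) to this block. A series in its variables has frequency $0$ exactly when it is a series in its three neutral coordinates $\hat{x}=\pi_0x$. It has the frequency of $P_j$ exactly when it is $\hat{P}_j$ times such a series, and similarly for $Q_j$. Since $Y$ preserves frequencies, the block takes the form
\[
\dot{\hat{x}}=N\hat{x}+O(\hat{x}^2),\quad
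\dot{\hat{P}}_j=(\beta_j+\alpha_j+O(\hat{x}))\hat{P}_j,\quad
\dot{\hat{Q}}_j=(\beta_j-\alpha_j+O(\hat{x}))\hat{Q}_j ,
\]
where the remainders are series in the neutral coordinates $\hat{x}$ alone.

Put $\hat{\tau}_{x,i}=\tau_{x,i}-Y^{-i}(x-\hat{x})$, with the inverse taken on $\ker\pi_0$. Then $\dot{\hat{\tau}}_{x,1}=\hat{x}$ and $\dot{\hat{\tau}}_{x,i}=\hat{\tau}_{x,i-1}$.

The series $\rho=\log f-\sum_jW_j=\psi+O(2)$ satisfies $Y\rho=\sum_jh_j$. Here $h_j$ depends only on the $j$-th block and has the linear part $\alpha_jz_j-\beta_jd_j$. Put $\hat{\psi}=\rho-\sum_jY^{-1}(h_j-\pi_0h_j)$. Then $\dot{\hat{\psi}}=\sum_j\pi_0h_j$ is a series in the neutral coordinates $\hat{x}$.

This change is near-identity. Dropping the hats, we have $\widetilde{Y}=\Lambda+N+h$, where $h=O(2)$ is a sum of terms of two kinds:

\noindent(a) a monomial of degree at least two in the neutral coordinates, times $\partial/\partial\eta$ for an element $\eta$ of the Jordan basis;

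\noindent(b) a monomial of degree at least one in the neutral coordinates, times $P_j\partial/\partial P_j$ or $Q_j\partial/\partial Q_j$.

In particular, $h$ commutes with $\Lambda$.

\textit{Step 2.} We use the $\mathfrak{sl}_2$ method for nilpotent normal forms [10]. In a chain of length $l$, give $\eta_i$ the \textit{grade} $2i-l+1$. Give $P_j$ and $Q_j$ the grade $0$. Define linear vector fields $H$ and $N^-$, vanishing on $P_j$ and $Q_j$, by
\[
H\eta_i=(2i-l+1)\eta_i,\qquad N^-\eta_i=i(l-i)\eta_{i-1}.
\]
Then $(N,H,N^-)$ is an $\mathfrak{sl}_2$-triple commuting with $\Lambda$. A monomial vector field $m\,\partial/\partial\eta$ is an eigenvector of $\mathrm{ad}\,H$. Its eigenvalue, which we call its grade, is the grade of $m$ minus that of $\eta$.

All coordinates have grade at most $6$. By Eq.\eqref{N}, a neutral coordinate is a combination of elements $\eta_i$ with $i\ge5$ and $i\ge l-2$. Their grades are at least $i-1\ge4$. Hence the terms (a) have grades at least $8-6=2$, and the terms (b) have grades at least $4$.

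The homogeneous vector fields of a given degree which commute with $\Lambda$ form a finite dimensional $\mathfrak{sl}_2$-module. In such a module, $\mathrm{ad}\,N$ maps the grade $p-2$ onto the grade $p$ whenever $p\ge1$. So the lowest homogeneous part of $h$ equals $[N,\Xi]$, where $\Xi$ has the same degree, commutes with $\Lambda$, and has grades at least $0$.

Applying $\exp(\mathrm{ad}\,\Xi)$ removes this part. The new nonlinear terms have higher degree and commute with $\Lambda$. Their grades are again at least $2$, because $N$ has grade $2$. Repeating the step removes $h$, and the changes converge $\mathfrak{m}$-adically. All operations are defined over $K$. \done

The map $\Theta$ extends to the new variables. Let $Y_0=\sum_j(\alpha_jD_j+\beta_jE_j)$. For a neutral coordinate $x$ of the $j$-th block, $x\circ\Theta$ is $O(2)$ and depends only on $(u_j,v_j)$. Its monomials have nonzero eigenvalues for $Y_0$, by Lemma 3.4 (ii). We set $\tau_{x,i}=Y_0^{-i}(x\circ\Theta)$. These series are $O(2)$, and they converge by Liouville's inequality. The extended germ, still denoted by $\Theta$, carries $Y_0$ to $\widetilde{Y}$.

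\subsection{Blow-up}

Next we remove the zero eigenvalues, and in one case also the Jordan blocks. Denote the coordinates $P_j,Q_j,\eta_i$ collectively by $x_m$, and assign weights $\omega_m$ in one of two ways.

\head{Case I.} All weights are $1$.
\head{Case II.} $P_j$ and $Q_j$ have weight $7$, and $\eta_i$ has weight $7+i$.
\medskip

Let $\omega$ be the weight of $P_j$. In both cases $\omega\le\omega_m<2\omega$. Add a variable $\xi$ with $\dot{\xi}=-\xi$, and substitute $x_m=\xi^{\omega_m}y_m$. We write this substitution as $x=\Gamma(\xi,y)$, and keep the names $P_j,Q_j,\eta_i$ for the $y_m$. The result is the system
\begin{equation}
\dot{\xi}=-\xi,\qquad
\dot{y}_m=\omega_my_m+\xi^{-\omega_m}\widetilde{Y}_m(\Gamma(\xi,y)).
\label{blow}
\end{equation}
It is polynomial, of degree at most $5$ in Case I and at most $35$ in Case II. The nonlinear terms of $\widetilde{Y}$ acquire a positive power of $\xi$, so they become $O(3)$. The terms of degree at most two are
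\begin{equation}
\begin{gathered}
\dot{\xi}=-\xi,\qquad
\dot{P}_j=(\beta_j+\alpha_j+\omega)P_j,\qquad
\dot{Q}_j=(\beta_j-\alpha_j+\omega)Q_j,\\
\dot{\eta}_i=\eta_i+\eta_{i+1}\ \ (\text{Case I}),\qquad
\dot{\eta}_i=(7+i)\eta_i+\xi\eta_{i+1}\ \ (\text{Case II}).
\end{gathered}
\label{nf}
\end{equation}
All eigenvalues are real and nonzero, by Lemma 3.4 (ii). In Case I, Eq.\eqref{nf} is linear. In Case II, its linear part is diagonal and commutes with its quadratic part.

\head{Proposition 4.2.} (i) A formal near-identity change with coefficients in $K$ brings Eq.\eqref{blow} into Eq.\eqref{nf}.

\noindent(ii) There is a holomorphic germ $J(\xi,u,v)$ which carries the linear system
\begin{equation}
\dot{\xi}=-\xi,\qquad \dot{u}_j=(\beta_j+\alpha_j+\omega)u_j,\qquad \dot{v}_j=(\beta_j-\alpha_j+\omega)v_j
\label{model}
\end{equation}
to Eq.\eqref{blow}. Its $\xi$-component is $\xi$, and its other components are $P_j=u_j+O(2)$, $Q_j=v_j+O(2)$ and $\eta_i=O(2)$. It satisfies $\Gamma\circ J=\Theta(\xi^\omega u,\xi^\omega v)$.

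\head{Proof.} Let $T$ be the change in Prop.4.1. Since $\omega_m<2\omega$, the series $\xi^{-\omega_m}T_m(\Gamma(\xi,y))$ contain no negative powers of $\xi$ and equal $y_m+O(3)$. They satisfy Eq.\eqref{nf}, which proves (i). For the same reason, the functions $y_m=\xi^{-\omega_m}\Theta_m(\xi^\omega u,\xi^\omega v)$ are holomorphic. They define $J$. \done

\section{Proofs of the main theorems}

\subsection{A driven oscillator}

Let $a,b\in\mathbf{N}$ and $\mu=a+\gamma$. Let $X$ be the vector field formed by Eq.\eqref{blow} together with
\begin{equation}
\dot{w}=\mu w+G(\xi,y),\qquad G=\xi^b\,\varphi(\Gamma(\xi,y)).
\label{osc}
\end{equation}
The polynomial $G$ has order at least $\omega+1\ge2$ and degree at most $b+2\omega$. In $\mathbf{C}[[\xi,y]]$, put
\[
\Gr=\pi_\mu G,\qquad \Psi=(X-\mu)^{-1}(G-\Gr)=O(2).
\]
Then
\begin{equation}
(X-\mu)(w-\Psi)=\Gr,\qquad s_w=\pi_\mu(X-\mu)w=\Gr .
\label{sec}
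\end{equation}

\head{Lemma 5.1.} If $a+b\notin S$, then $\Gr=0$. If $a+b\in S$, let $\kappa$ be the least value of $|k|^2$ among the solutions of $\Omega(k)=a+b+\gamma$. Then $\Gr=G_*+O(\nu+1)$, where $\nu=b+(\omega+1)\kappa\ge2$ and
\[
G_*=\xi^{b+\omega\kappa}\sum_{\Omega(k)=a+b+\gamma,\ |k|^2=\kappa}M_k(P,Q).
\]

\head{Proof.} We have $G=\sum_k\xi^bf_k\circ\Gamma-\xi^b$. By Lemma 2.2 (ii), the $k$-th term has the frequency $\Omega(k)-b$. The last term has the frequency $-b\ne\mu$. Hence $\Gr$ is the sum of the terms with $\Omega(k)=a+b+\gamma$. By Lemma 3.4, such $k$ exist exactly when $a+b\in S$, and they are nonzero.

Every coordinate composed with $\Gamma$ has degree at least $\omega+1$, with equality for $P_j$ and $Q_j$. So by Prop.3.3, the lowest part of $f_k\circ\Gamma$ is $\xi^{\omega|k|^2}M_k(P,Q)$. \done

\noindent\textbf{Lemma 5.2.}\, Suppose $a+b\in S$.

\noindent(i) There is no formal series $h=w+O(2)$ with $Xh=\mu h$.

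\noindent(ii) The vector field $iX$, regarded as a real system, has no formal first integral $|w|^2+O(3)$.

\head{Proof.} Let $X_0$ be the diagonal linear vector field formed by Eq.\eqref{model} and $\dot{\hat{w}}=\mu\hat{w}$. By Eq.\eqref{sec}, the formal map
\[
(\xi,u,v,\hat{w})\mapsto(J,\ \hat{w}+\Psi\circ J)
\]
carries $X_0+(\Gr\circ J)\,\partial/\partial\hat{w}$ to $X$. The lowest part of $\Gr\circ J$ is $G_*=G_*(\xi,u,v)\ne0$, and $X_0G_*=\mu G_*$.

In (i), the pull-back of $h$ is $\hat{w}+O(2)$. Let $h_\nu$ be its part of degree $\nu$. The equation in degree $\nu$ reads $(X_0-\mu)h_\nu+G_*=0$. This is impossible, since the kernel and the image of a diagonal operator meet only in zero.

In (ii), let $I=|\hat{w}|^2+O(3)$ be the pull-back of the integral. Let $L$ be the real vector field $iX_0$, acting on polynomials in the variables and their conjugates. The equation in degree $\nu+1$ reads
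\[
LI_{\nu+1}+iG_*\overline{\hat{w}}-i\overline{G_*}\,\hat{w}=0 .
\]
The last two terms form a nonzero element of $\ker L$, which is impossible for the same reason. \done

In Case II, let $\Delta$ be the diagonal matrix of the linear part of $X$. Let $y_*$ be the point with $\xi=P_j=Q_j=1$ for all $j$ and all other coordinates zero.

\head{Lemma 5.3.} Consider the system $iX$ in Case II.

\noindent(i) If $a+b\notin S$, it has for small $\varepsilon>0$ a quasi-periodic solution equal to $\varepsilon e^{i\Delta t}y_*+O(\varepsilon^2)$ uniformly in $t$.

\noindent(ii) If $a+b\in S$, there is no sequence $\varepsilon\to+0$ with solutions $x_\varepsilon$ such that $\sup_{t\ge0}|x_\varepsilon(t)-\varepsilon e^{i\Delta t}y_*|=o(\varepsilon)$.

\head{Proof.} (i) We have $G\circ J=\sum_{k\ne0}\xi^{b+\omega|k|^2}M_k(u,v)$. The series
\[
w(\xi,u,v)=\sum_{k\ne0}\frac{\xi^{b+\omega|k|^2}M_k(u,v)}{\Omega(k)-a-b-\gamma}
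\]
converges near the origin. Indeed, the denominators are nonzero algebraic integers of $K$ with conjugates $O(|k|^2)$, so Liouville's inequality applies. The holomorphic germ $(J,w)$ carries Eq.\eqref{model} to $X$. Multiply both vector fields by $i$, and take the image of the linear solution with initial value $(\varepsilon,\dots,\varepsilon)$.

(ii) Let $h$ be the Taylor polynomial of degree $\nu$ of $w-\Psi$. By Eq.\eqref{sec}, $(X-\mu)h=G_*+O(\nu+1)$. Also $G_*(e^{i\Delta t}x)=e^{i\mu t}G_*(x)$, and $e^{i\Delta t}$ is an isometry. Along the supposed solutions,
\[
\frac{d}{dt}\Bigl(e^{-i\mu t}h(x_\varepsilon(t))\Bigr)=i\varepsilon^\nu\bigl(G_*(y_*)+o(1)\bigr)
\]
uniformly in $t\ge0$. By Lemma 5.1, $G_*(y_*)$ is a positive integer. Hence $h(x_\varepsilon(t))$ is unbounded for small $\varepsilon$, although $x_\varepsilon$ is bounded. \done

\subsection{Passage to rational coefficients}

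The vector field $X$ has coefficients in $K$. Let $m$ be its dimension. Take either $\chi=1$ and $K'=K$, or $\chi=i$ and $K'=K(i)$. Written in a basis of $K'$ over $\mathbf{Q}$, the polynomial map $\chi X:(K')^m\to(K')^m$ becomes a polynomial vector field $\mathcal{X}$ of the same degree on $\mathbf{R}^n$, $n=m[K':\mathbf{Q}]$, with rational coefficients.

The algebra $K'\otimes\mathbf{R}$ is a product of copies of $\mathbf{R}$ if $\chi=1$, and of $\mathbf{C}$ if $\chi=i$. There is one copy for each automorphism $\sigma$ of $K$. Accordingly, $\mathcal{X}$ is linearly equivalent to the product of the systems $\chi X^\sigma$, where $\sigma$ is applied to the coefficients. The properties in Lemma 3.4 are invariant under $\sigma$. Therefore everything proved for $X$ holds for each $X^\sigma$, with the same set $S$.

The parameter $a$ enters only through the linear term $\chi aw$. So for $b=0$ we obtain a family \eqref{fam}. It satisfies (B) if $\chi=1$, (A) if $\chi=i$, and also (C) in Case II. Let $\ell$ be the coordinate $w$ of the factor $\sigma=\mathrm{id}$. It is a mode with the eigenvalue $\chi\mu$.

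Let $\mathcal{X}^0$ be the vector field obtained in the same way from Eq.\eqref{nf} and $\dot{w}=\mu w$.

\head{Proposition 5.4.} If $a+b\notin S$, a real formal near-identity change brings $\mathcal{X}$ into $\mathcal{X}^0$. If $a+b\in S$, there is no formal series $h=\ell+O(2)$ with $\mathcal{X}h=\chi\mu h$. In particular, there is then no such change.

\head{Proof.} In the first case, use Prop.4.2 (i) and the coordinate $w-\Psi$ in each factor. In the second case, restrict $h$ to the factor $\sigma=\mathrm{id}$ by setting the other variables equal to zero. If $\chi=i$, set the conjugate variables equal to zero as well. These subspaces of the complexified system are invariant, so the result contradicts Lemma 5.2 (i). Finally, $\mathcal{X}^0\ell=\chi\mu\ell$, so a near-identity change would provide such a series $h$. \done

\subsection{End of the proofs}

\noindent\textbf{Proof of Thm.2.4.}\, Take Case I and $b=0$, with $\chi=1$ for (B) and $\chi=i$ for (A). Then $\mathcal{X}^0$ is the linear part of $\mathcal{X}$. Any formal linearization becomes near-identity after composition with the inverse of its linear part. So Prop.5.4 shows that (i) and (ii) are equivalent.

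The Taylor series of a smooth linearization is a formal one. Conversely, by the theorem of Sternberg and Chen [6,23], a formally linearizable $C^\infty$ vector field whose linear part has no eigenvalue on the imaginary axis is $C^\infty$ linearizable. Thus (ii) and (iii) are equivalent under (B). \done

\noindent\textbf{Proof of Thm.2.5.}\, Take Case II, $b=0$ and $\chi=i$. Then $\mathcal{X}^0$ is the part of $\mathcal{X}$ of degree at most two, and its quadratic part $g_1$ commutes with its linear part. Hence $R_1=g_1$, and (ii) says that a near-identity change brings $\mathcal{X}$ into $\mathcal{X}^0$. By Prop.5.4, this is equivalent to (i). By Eq.\eqref{sec}, $s_\ell=i\Gr$, so Lemma 5.1 shows that (iii) is equivalent to (i).

Let $I_2=\sum_\sigma|w^\sigma|^2$, where $w^\sigma$ is the coordinate $w$ of the factor $\sigma$. This form equals $\frac12\mathrm{Tr}_{K'/\mathbf{Q}}(w\bar{w})$, so it is rational. It is a first integral of $\mathcal{X}^0$, so (ii) implies (iv). If $a\in S$, restricting an integral as in (iv) to one factor contradicts Lemma 5.2 (ii). Thus (iv) implies (i).

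Let $y_0$ be the point $y_*\in(K')^m=\mathbf{Q}^n$. Its component in each factor is $y_*$. Lemma 5.3 (i), applied to all factors, shows that (i) implies (v). Clearly (v) implies (vi), and (vi) implies (i) by Lemma 5.3 (ii). \done

\noindent\textbf{Proof of Thm.2.6.}\, Take a set $S$ with undecidable membership, Case II, $\chi=i$ and $a=0$, and let $b$ vary. The matrix $F$ and the mode $\ell$ do not depend on $b$, and the degree is at most $b+35$. By Lemma 5.1, $s_\ell=0$ exactly when $b\notin S$. Suppose that $B(F,\ell,m)\le\beta(m)$ with $\beta$ computable. Calculating $s_\ell$ up to the degree $\beta(b+35)$, by exact arithmetic in $K'$, would decide whether $b\in S$. This is a contradiction. \done

\noindent\textbf{Proof of Cor.2.8.}\, In both cases the target Hamiltonian is $\langle p,\mathcal{X}^0(x)\rangle$. If $a\notin S$, take the cotangent lift of the change in Prop.5.4. Conversely, suppose that a near-identity symplectic change exists. Pulling back $\ell$ gives a series $h(x,p)=\ell(x)+O(2)$ which is an eigenfunction of the Hamiltonian vector field of $H_a$, with the eigenvalue $\chi\mu$. The subspace $p=0$ is invariant and carries the vector field $\mathcal{X}$. So $h(x,0)$ is an eigenfunction of $\mathcal{X}$, and Prop.5.4 gives $a\notin S$. \done

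\subsection{A few remarks}

For any family \eqref{fam} with a common mode $\ell$ having algebraic coefficients, the set of $a$ with $s_\ell\ne0$ is recursively enumerable, because a nonzero term is found by a finite computation. Thus Thm.2.5 characterizes the sets of parameters at which a mode can have secular terms: they are exactly the recursively enumerable sets.

For fixed $F$, $\ell$ and degree, some algorithm does decide whether $s_\ell=0$, namely the one which stops at the Bautin index. Thm.2.6 shows that the stopping order cannot be produced from the degree.

The Jordan blocks are essential to the proof of Prop.4.1, and the linearizations obtained here are not claimed to converge. We do not know whether linearizability is decidable when $F$ is diagonalizable, that is, under (A), whether one can decide if the RG equation vanishes identically. The analytic linearization problem and the planar center problem are also left open.

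\bigskip
\noindent{\large\textbf{References}}

\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}

\item A. Adler, Some recursively unsolvable problems in analysis, Proc. Amer. Math. Soc. 22 (1969), 523--526

\item V. I. Arnold, Algebraic unsolvability of the problem of Lyapunov stability and the problem of topological classification of singular points of an analytic system of differential equations, Funct. Anal. Appl. 4 (1970), 173--180

\item V. I. Arnold, Dynamical systems and differential equations, in: Problems of present day mathematics, Mathematical Developments Arising from Hilbert Problems, Proc. Sympos. Pure Math. 28, Amer. Math. Soc., 1976

\item N. N. Bautin, On the number of limit cycles which appear with the variation of coefficients from an equilibrium position of focus or center type, Mat. Sb. 30 (1952), 181--196

\item V. M. Buchstaber, E. Yu. Bunkova, Polynomial dynamical systems and ordinary differential equations associated with the heat equation, Funct. Anal. Appl. 46 (2012), 173--190

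\item K.-T. Chen, Equivalence and decomposition of vector fields about an elementary critical point, Amer. J. Math. 85 (1963), 693--722

\item L. Y. Chen, N. Goldenfeld, Y. Oono, Renormalization group and singular perturbations: Multiple scales, boundary layers, and reductive perturbation theory, Phys. Rev. E 54 (1996), 376--394

\item H. Chiba, Extension and unification of singular perturbation methods for ODEs based on the renormalization group method, SIAM J. Appl. Dyn. Syst. 8 (2009), 1066--1115; arXiv:0911.4990

\item H. Chiba, Simplified renormalization group equations for ordinary differential equations, J. Differential Equations 246 (2009), 1991--2019

\item R. Cushman, J. A. Sanders, Nilpotent normal forms and representation theory of $sl(2,\mathbf{R})$, Contemp. Math. 56 (1986), 31--51

\item J. Denef, L. Lipshitz, Power series solutions of algebraic differential equations, Math. Ann. 267 (1984), 213--238

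\item R. E. L. DeVille, A. Harkin, M. Holzer, K. Josi\'c, T. Kaper, Analysis of a renormalization group method and normal form theory for perturbed ordinary differential equations, Physica D 237 (2008), 1029--1052

\item Yu. S. Il'yashenko, Analytic unsolvability of the stability problem and the problem of topological classification of the singular points of analytic systems of differential equations, Math. USSR-Sb. 28 (1976), 140--152

\item C. G. J. Jacobi, \"Uber die Differentialgleichung, welcher die Reihen $1\pm2q+2q^4\pm2q^9+$ etc., $2\sqrt[4]{q}+2\sqrt[4]{q^9}+2\sqrt[4]{q^{25}}+$ etc. Gen\"uge leisten, J. Reine Angew. Math. 36 (1848), 97--112

\item R. Krikorian, On the divergence of Birkhoff normal forms, Publ. Math. IH\'ES 135 (2022), 1--181

\item A. Kuniba, R. Motohashi, Functional relations in renormalization group methods for a class of ordinary differential equations, arXiv:2604.01744

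\item L. Lipshitz, L. A. Rubel, A gap theorem for power series solutions of algebraic differential equations, Amer. J. Math. 108 (1986), 1193--1213

\item Yu. V. Matiyasevich, Hilbert's Tenth Problem, MIT Press, 1993

\item J. Murdock, Normal Forms and Unfoldings for Local Dynamical Systems, Springer, 2003

\item R. P\'erez-Marco, Convergence or generic divergence of the Birkhoff normal form, Ann. of Math. 157 (2003), 557--574

\item D. Richardson, Some undecidable problems involving elementary functions of a real variable, J. Symbolic Logic 33 (1968), 514--520

\item V. G. Romanovski, D. S. Shafer, The Center and Cyclicity Problems: A Computational Algebra Approach, Birkh\"auser, 2009

\item S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space, II, Amer. J. Math. 80 (1958), 623--631

\item E. T. Whittaker, G. N. Watson, A Course of Modern Analysis, 4th ed., Cambridge University Press, 1927

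\item N. T. Zung, Convergence versus integrability in Poincar\'e--Dulac normal form, Math. Res. Lett. 9 (2002), 217--228

\end{enumerate}

\end{document}
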